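# Pulsar Velocity from Neutrino Oscillations with Thermal Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Kusenko–Segrè recoil of a protoneutron star to first order in the magnetic field, allowing the star to respond to its own anisotropic emission. Janka and Raffelt argued that this response removes the leading effect, because the core fixes the luminosity. We show that a fixed luminosity does not fix the momentum flux. In a thin atmosphere with a uniform field, exactly $5/9$ of the recoil survives, however the temperature, density and composition readjust. For a dipole field the factor is $-7/9$. Summation over the neutrino spectrum gives an upper limit on the asymmetry that contains no scale heights and is attained in an opaque atmosphere. For conversion into sterile neutrinos we treat the whole spherical star with an arbitrary cooling history. Thermal feedback then amplifies the contribution of every adiabatic layer by a factor between $1$ and $13/9$, and the kick obeys an upper limit valid for any degree of adiabaticity.

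PACS numbers: 14.60.Pq, 97.60.Bw, 97.60.Gb

---

Kusenko and Segrè (KS) [1] suggested that pulsars owe their velocities of several hundred km/s to resonant neutrino conversion in the magnetic field of the protoneutron star. The field shifts the resonance by an amount that depends on the direction of the neutrino, so that neutrinos leaving in opposite directions come from layers of different temperature. A momentum asymmetry $\Delta k/k\approx1\%$ suffices. Qian [2] corrected the estimate of the temperature difference. Kim, Kim and Song [3] added the radial variation of the neutrino energy, a third generation and non-adiabatic conversion. All these calculations keep the stellar profiles fixed.

Janka and Raffelt [4] objected that the atmosphere must adjust until it transmits the flux supplied by the core. They concluded that there is no kick at leading order and that the residual effect requires $B\gtrsim10^{17}$ G. The reply of KS [5] again used an unperturbed profile. Barkovich *et al.* [6] accepted the constant luminosity and found a geometric effect, suppressed by the ratio of the scale height to the radius. Later work resolved the directions of the neutrinos at each point [7,8]. For a sterile partner, Kishimoto [8] included the spectrum, level crossing, reabsorption and the evolution of lepton number, but at fixed temperature. Heating by reconverted sterile neutrinos has been studied without a magnetic field [9]. To our knowledge, the angular distribution of the emission and the thermal response have not been treated together.

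In this paper we treat them together. We first derive an identity between the momentum flux and the energy flux that holds for any response of the atmosphere. It gives a leading-order kick at exactly constant luminosity, contrary to the conclusion of Ref. [4]. We then relate our formula to those of Refs. [2–4] and find its maximum. After a remark on three generations, we solve the feedback problem for a sterile partner, including non-adiabatic conversion.

First, we specify the mechanism. We set $\hbar=c=1$. A neutrino of energy $E$ and direction $\mathbf n$ is resonant where [10]

$$
\frac{\Delta m^2\cos2\theta}{2E}=V\,(1+\boldsymbol\varepsilon\cdot\mathbf n),
\tag{1}
$$

with $\theta$ the small vacuum mixing angle. For $\nu_e\leftrightarrow\nu_\tau$ in a degenerate electron gas of density $N_e$ and chemical potential $\mu_e$,

$$
V=\sqrt2\,G_FN_e,\qquad
\boldsymbol\varepsilon=\frac{3e\mathbf B}{2\mu_e^2},\qquad
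\varepsilon\simeq0.22\left(\frac{20\ \text{MeV}}{\mu_e}\right)^2\frac{B}{10^{16}\ \text{G}} .
\tag{2}
$$

We label a layer by the energy $u$ that is resonant there at zero field, and assume that $u$ increases outward. As in Ref. [8], we regard Eq. (1) as fixing the energy converted in each layer:

$$
E(u,\mathbf n)=\frac{u}{1+\boldsymbol\varepsilon\cdot\mathbf n},\qquad
u=\frac{\Delta m^2\cos2\theta}{2V},\qquad
\beta\equiv\frac{d\ln\varepsilon}{d\ln u}.
\tag{3}
$$

For Eq. (2), with $B$ constant across the layers, $\beta=2/3$. We work to first order in $\varepsilon$.

We adopt the usual emission model [1–3]. The thermally populated energies resonate between the $\nu_\tau$ and $\nu_e$ neutrinospheres. There the $\nu_\tau$ stream freely, while a $\nu_e$ arrives at its resonance with the local occupation number $f(E,u)=[e^{(E-\mu_\nu)/T}+1]^{-1}$. The conversion is adiabatic for now. All other neutrinos leave their neutrinospheres with an intensity independent of direction (Lambert's law).

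As in Ref. [4], the atmosphere is thin, so that corrections of relative order $h/R$ are dropped, where $h$ is a scale height and $R$ the radius. The matter is at rest. We neglect gravitational redshift, and also the parity violation of the opacities [11], which is a separate effect. The profiles $T$, $\mu_\nu$ and $N_e$ in each column of the atmosphere are the true ones and include whatever changes the field induces.

An escaping $\nu_\tau$ carries the occupation number that the $\nu_e$ had at the resonance. Its energy-integrated intensity is therefore given by

$$
\pi I(\mathbf n)=\frac1{8\pi^2}\int du\,\frac{\partial E}{\partial u}\,E^3f(E,u).
$$

Let $x=u/T$. To first order, the three factors in the integrand change by

$$
\delta\ln\frac{\partial E}{\partial u}=-(1+\beta)\,\boldsymbol\varepsilon\cdot\mathbf n,\qquad
\delta\ln E^3=-3\,\boldsymbol\varepsilon\cdot\mathbf n,\qquad
\delta\ln f=x(1-f)\,\boldsymbol\varepsilon\cdot\mathbf n ,
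$$

where from now on $f$ stands for $f(u,u)$. Hence

$$
\pi I(\mathbf n)=\mathcal F+\mathbf A\cdot\mathbf n,\qquad
\mathcal F=\int d\mathcal F,\qquad d\mathcal F=\frac{u^3f\,du}{8\pi^2},
\tag{4}
$$

$$
\mathbf A=-\int\boldsymbol\varepsilon\,\bigl[\,4+\beta-x(1-f)\,\bigr]\,d\mathcal F .
\tag{5}
$$

Since $\mathbf A$ is already of first order, it can be evaluated on the spherical zero-field background, which includes the cooling caused by the oscillations. The entire response of the atmosphere is thus contained in the isotropic term $\mathcal F$.

Write $\mathbf A=A_r\hat{\mathbf r}+\mathbf A_t$ and $\xi=\mathbf n\cdot\hat{\mathbf r}$. Over the outward hemisphere, the integrals $\pi^{-1}\int d\Omega$ of $\xi$, $\xi^2$ and $\xi^3$ are $1$, $2/3$ and $1/2$. That of $\xi n_t^2$ is $1/4$ for either tangential component $n_t$. The energy and the momentum leaving unit area per unit time are therefore

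$$
\begin{aligned}
F_\tau&=\int I\,\xi\,d\Omega=\mathcal F+\tfrac23A_r,\\
\boldsymbol\Pi_\tau&=\int I\,\xi\,\mathbf n\,d\Omega=\left(\tfrac23\mathcal F+\tfrac12A_r\right)\hat{\mathbf r}+\tfrac14\mathbf A_t .
\end{aligned}
\tag{6}
$$

We eliminate the unknown $\mathcal F$ between these two relations and add the other species, each of which has $\boldsymbol\Pi_i=\frac23F_i\hat{\mathbf r}$. With $F$ the total energy flux, the star radiates momentum at the rate

$$
\dot{\mathbf K}=\oint dS\left[\tfrac23F\,\hat{\mathbf r}+\tfrac1{18}A_r\,\hat{\mathbf r}+\tfrac14\mathbf A_t\right].
\tag{7}
$$

This identity holds for any field geometry and any response of the profiles. If the profiles are instead frozen at their zero-field values, $\mathcal F$ is the same in all columns, and Eq. (6) gives

$$
\dot{\mathbf K}_0=\oint dS\left[\tfrac12A_r\,\hat{\mathbf r}+\tfrac14\mathbf A_t\right].
\tag{8}
$$

We now impose the condition of Ref. [4] that $F$ is the same in all columns. It removes the first term of Eq. (7) and leaves the other two. For a uniform field, the averages of $A_r\hat{\mathbf r}$ and $\mathbf A_t$ over the sphere are $\mathbf A/3$ and $2\mathbf A/3$. Then $\dot{\mathbf K}_0=\frac13\,4\pi R^2\mathbf A$ and $\dot{\mathbf K}=\frac5{27}\,4\pi R^2\mathbf A$, so that

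$$
\dot{\mathbf K}=\frac59\,\dot{\mathbf K}_0,\qquad
\frac{\Delta k}{k}\equiv\frac{|\dot{\mathbf K}|}{4\pi R^2F}=\frac5{27}\,w\,|g|\,\bar\varepsilon .
\tag{9}
$$

Here $w=\mathcal F/F$ is the share of the luminosity carried by the converted species, and

$$
\bar\varepsilon=\frac1{\mathcal F}\int\varepsilon\,d\mathcal F,\qquad
g=\frac1{\bar\varepsilon\mathcal F}\int\varepsilon\,\bigl[\,4+\beta-x(1-f)\,\bigr]\,d\mathcal F .
\tag{10}
$$

For a dipole field, $\mathbf A=A_p(\cos\vartheta\,\hat{\mathbf r}+\frac12\sin\vartheta\,\hat{\boldsymbol\vartheta})$, where $\vartheta$ is the polar angle. The axial components of $A_r\hat{\mathbf r}$ and $\mathbf A_t$ average to $A_p/3$ and $-A_p/3$. Equations (8) and (7) then give $A_p/12$ and $-7A_p/108$ per unit area. Thus $\dot{\mathbf K}=-\frac79\dot{\mathbf K}_0$, and feedback reverses the kick.

The disagreement with Ref. [4] has a simple origin. That paper identifies the direction of a neutrino with the direction of its point of emission, which makes the momentum flux equal to the energy flux. But at the magnetic equator of a uniform field, the field tilts the emission without changing the outgoing flux. The atmosphere has nothing to correct there, and yet it recoils.

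This tangential stress cannot be screened. The response is a change of scalar profiles in a plane layer, and at first order it is propagated by the zero-field transport equation. The resulting radiation is symmetric about $\hat{\mathbf r}$, whatever the opacities. For a uniform field the tangential term supplies nine tenths of $\dot{\mathbf K}$.

Nor is Lambert's law essential. Suppose that the radiation compensating the flux $\frac23A_r$ has mean direction cosine $m$ instead of $2/3$. The coefficient $\frac1{18}$ in Eq. (7) becomes $\frac12-\frac23m$, and $\frac59$ becomes $1-\frac23m$. This is at least $\frac13$ for all $0\le m\le1$.

The earlier formulas follow as special cases. Let $\mu_\nu=0$, let $\beta$ be constant, and let $T\propto u^{-s}$, where $s=h_{N_e}/h_T$ is the ratio of the scale heights of $N_e$ and $T$. Then $df/d\ln u=-(1+s)xf(1-f)$, and an integration by parts in Eq. (10) gives

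$$
g=\frac{4+\beta}{1+h_T/h_{N_e}} .
\tag{11}
$$

With frozen profiles, $\beta=0$ and $w=1/6$, the asymmetry is $\frac29\varepsilon/(1+h_T/h_{N_e})$. For $h_T\gg h_{N_e}$ this is the result of Ref. [2]. The result of Ref. [3] is $\frac29\varepsilon/(4+h_T/h_{N_e})$. The $4$ arises because the neutrino energy is there taken to vary as $T^4$, whereas it varies as $T$ (see also Ref. [6]). The residual effect of Ref. [4] is a change of the core flux and belongs to the first term of Eq. (7). The geometric effect of Refs. [6,7] is of order $\varepsilon h/R$.

For $\beta=2/3$, the values $h_{N_e}=6$ km and $h_T=22$ km quoted in Ref. [3] give $g=1$. With $w=1/6$, Eq. (9) becomes

$$
\frac{\Delta k}{k}\simeq0.007\,g\left(\frac{20\ \text{MeV}}{\mu_e}\right)^2\frac{B}{10^{16}\ \text{G}} .
\tag{12}
$$

The upper estimate of Ref. [4] has $0.0012$ in place of $0.007g$. The value $g=1$ is only illustrative, since these scale heights come from a model without oscillations and are not very small compared with $R$.

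It is therefore useful to have limits on $g$ that need no model. For general profiles, the same integration by parts gives

$$
g\,\bar\varepsilon\mathcal F=-\frac1{8\pi^2}\int u^4\varepsilon\left(\frac{\partial f}{\partial u}\right)_{E}du .
$$

Hence $g\ge0$ whenever the occupation at fixed energy decreases outward. Also $x(1-f)>0$ in Eq. (10). For $\beta=2/3$ we obtain

$$
0\le g<\frac{14}3,\qquad \frac{\Delta k}{k}<\frac{70}{81}\,w\,\bar\varepsilon .
\tag{13}
$$

With $w=1/6$, a 1% asymmetry thus requires $B\gtrsim3\times10^{15}(\mu_e/20\ \text{MeV})^2$ G, however steep the temperature profile is.

The upper limit is approached by a self-consistent atmosphere. Consider stationary layers $0<u<u_{\max}$ with $\mu_\nu=0$ and given $\varepsilon(u)\propto u^{2/3}$. As in Ref. [4], neglect the heat carried within the star by $\nu_\tau$. Each layer then loses what it radiates outward and is resupplied by the diffusive flux

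$$
F_d=-\frac1\Lambda\,\frac{d\Phi(T)}{d\ln u}.
$$

Here $\Phi\ge0$ is an increasing function ($\Phi\propto T^2$ in Ref. [4]), and $\Lambda\ge\Lambda_0$ measures the opacity of a unit interval of $\ln u$. We let $\Lambda_0\to\infty$ at fixed $\mathcal F$.

Define $E_*$ by $\mathcal F=E_*^4/64\pi^2$. Since $f<1/2$, we have $E_*<u_{\max}$, and the layers below $u$ emit less than $u^4/64\pi^2$. The rest of $\mathcal F$ must diffuse through the layer $u$, so $F_d\ge\mathcal F(1-u^4/E_*^4)$. Integrating from $u$ to $E_*$ gives

$$
\Phi\bigl(T(u)\bigr)\ge\Lambda_0\,\mathcal F\int_u^{E_*}\left(1-\frac{u'^4}{E_*^4}\right)\frac{du'}{u'}\qquad(u<E_*).
\tag{14}
$$

Thus $T\to\infty$ and $f\to1/2$ for every $u<E_*$. These layers then account for all of $\mathcal F$, which forces $f\to0$ in the mean for $u>E_*$. The function $xf(1-f)=f(1-f)\ln(1/f-1)$ is bounded and vanishes at both $f=0$ and $f=1/2$. Its contribution to Eq. (10) therefore tends to zero, and

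$$
g\to\frac{14}3,\qquad \frac{\Delta k}{k}\to\frac{20}{27}\,w\,\varepsilon(E_*) .
\tag{15}
$$

In this limit the adjustment of the atmosphere to a fixed flux drives the kick to its maximum, which in Eq. (12) is about 26 times the upper estimate of Ref. [4].

We now comment on three generations. With the measured splittings, $\Delta m^2\lesssim2.5\times10^{-3}\ \text{eV}^2$, a 10 MeV neutrino meets its innermost resonance at $\rho Y_e\approx2\times10^3\ \text{g/cm}^3$, where $\rho$ is the density and $Y_e$ the electron fraction. This is far outside the neutrinospheres. As noted in Ref. [3], a change of flavor there does not alter the radiated momentum. Equation (9) therefore settles the question of principle raised in Ref. [4], but an actual kick needs a new state, such as a sterile neutrino of keV mass [12]. The feedback is then different. A sterile neutrino emitted inward crosses the star and can return its energy on the far side.

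Next, we solve this problem without assuming that the layer is thin, stationary or adiabatic. One active species mixes with the sterile state. It is in local equilibrium for $r<R$, with $\partial f/\partial T\ge0$, as holds for $\mu_\nu=0$. The quantities $V$ and $\boldsymbol\varepsilon=\varepsilon(r,t)\hat{\mathbf z}$, with $\varepsilon>0$, now include the contributions of the nucleons [7,10].

The density and composition are given spherical functions of $r$ and $t$, with $u$ increasing outward. They may include any spherical evolution of lepton number. The temperature is free to respond. Heat diffuses with conductivity $\kappa(r,t,T)>0$, and the active neutrinos leave $r=R$ by Lambert's law with a flux $F_a(T)$, where $\Sigma\equiv dF_a/dT>0$.

From here on $\xi=|\mathbf n\cdot\hat{\mathbf r}|$. For a resonance narrower than the mean free path, the Landau–Zener conversion probability is [13]

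$$
P=1-e^{-\zeta},\qquad
\zeta=\frac{\pi\,\Delta m^2\sin^22\theta}{4\,v\cos2\theta},\qquad
v=\xi\,\frac{\partial E}{\partial r},
\tag{16}
$$

with $E$ given by Eq. (3). The energy converted per unit time, volume and solid angle is $JvP$, where $J=E^3f(E,u)/(2\pi)^3$.

A ray meets its resonance twice, at the same radius and with the same $\xi$ and $P$, and the active mode is rethermalized in between. At the entry point the matter loses $JvP$. A fraction $1-P$ of this escapes, and a fraction $P$ is returned to the matter at the exit point. At the exit point the matter loses another $JvP$, all of which escapes. Define

$$
X=JvP(2-P),\qquad Y=JvP^2 .
\tag{17}
$$

At the unperturbed temperature, $X$ escapes in total. The net loss of the matter is $(X+Y)/2$ at the entry and $(X-Y)/2$ at the exit.

Expand $X=X_0+X_1n_z$ and $Y=Y_0+Y_1n_z$. The variations listed above Eq. (4), with $\delta\ln v=-(1+\beta)\varepsilon n_z$, give

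$$
\begin{aligned}
X_1&=-\varepsilon X_0\left[3-x(1-f)+(1+\beta)\left(1-\frac{2\zeta}{e^{2\zeta}-1}\right)\right],\\
Y_1&=-\varepsilon Y_0\left[3-x(1-f)+(1+\beta)\left(1-\frac{2\zeta}{e^{\zeta}-1}\right)\right].
\end{aligned}
\tag{18}
$$

For fixed $\mathbf n$, the cosine $\mathbf n\cdot\hat{\mathbf r}$ is uniformly distributed over a sphere. The energy $E_s$ radiated in sterile neutrinos up to a time $t_f$, and their momentum along $\hat{\mathbf z}$ at frozen temperature, are therefore

$$
E_s=2\pi\int dt\,d^3r\int_0^1X_0\,d\xi,\qquad
K_0=\frac{2\pi}3\int dt\,d^3r\int_0^1X_1\,d\xi .
\tag{19}
$$

To find the heating at a given point, average over the azimuth of $\mathbf n$, which replaces $n_z$ by $(\mathbf n\cdot\hat{\mathbf r})\cos\vartheta$. The terms in $X_1$ cancel between inward and outward rays. The matter is left with a heating rate $H\cos\vartheta$ per unit volume, where

$$
H=2\pi\int_0^1\xi\,Y_1\,d\xi .
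\tag{20}
$$

In the adiabatic case $H$ has the sign of $X_1$. The hemisphere toward which more energy is radiated is heated, because the excess is drawn from the entry points on the opposite side.

This heating produces a temperature perturbation $T_1(r,t)\cos\vartheta$, which in turn changes the emission. The entry and exit points of a ray satisfy $\hat{\mathbf r}\cdot\hat{\mathbf r}'=1-2\xi^2$. An inward emission proportional to $\cos\vartheta$ is therefore redeposited in proportion to $(1-2\xi^2)\cos\vartheta$.

The local loss of $X+Y$, less this redeposition, gives an additional cooling rate $\mathcal LT_1\cos\vartheta$. The escaping outward emission $JvP$, less the escaping inward emission $JvP(1-P)$, gives an additional radial momentum $\mathcal MT_1\cos\vartheta$ per unit time and volume. The coefficients are

$$
\mathcal L=2\pi\int_0^1\partial_T\bigl(X_0+2\xi^2Y_0\bigr)\,d\xi,\qquad
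\mathcal M=2\pi\int_0^1\xi\,\partial_TY_0\,d\xi .
\tag{21}
$$

Because $0\le\partial_TY_0\le\partial_TX_0$ and $\xi/(1+2\xi^2)\le1/\sqrt8$, they satisfy $0\le\mathcal M\le\mathcal L/\sqrt8$.

Let $C>0$ be the heat capacity per unit volume, let a prime denote $\partial_r$, and put $b=T'\partial_T\kappa$ on the background. The linearized heat equation is

$$
\partial_t(CT_1)=\frac1{r^2}\bigl[r^2(\kappa T_1'+bT_1)\bigr]'-\left(\frac{2\kappa}{r^2}+\mathcal L\right)T_1+H .
\tag{22}
$$

Here $T_1=0$ initially and at $r=0$, and $\kappa T_1'+bT_1=-\Sigma T_1$ at $r=R$. The total momentum radiated in sterile and active neutrinos is

$$
K=K_0+\frac{4\pi}3\int dt\left[\int_0^R\mathcal M\,T_1\,r^2dr+\frac23R^2\,\Sigma\,T_1(R)\right].
\tag{23}
$$

We need not solve Eq. (22). Following the standard use of importance functions in transport theory [14], we introduce the solution $\psi(r,t)$ of the adjoint problem

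$$
-C\,\partial_t\psi=\frac1{r^2}\bigl(r^2\kappa\psi'\bigr)'-b\psi'-\left(\frac{2\kappa}{r^2}+\mathcal L\right)\psi+\mathcal M ,
\tag{24}
$$

with $\psi=0$ at $t=t_f$ and at $r=0$, and $\kappa\psi'=\Sigma(\frac23-\psi)$ at $r=R$. Physically, $\psi$ is the radial momentum eventually radiated per unit of heat deposited at $(r,t)$.

Multiply Eq. (22) by $r^2\psi$ and integrate by parts in $r$ and $t$. The surface terms combine to $-\frac23R^2\Sigma T_1(R)$, and Eq. (24) turns the remaining terms in $T_1$ into $-\int\mathcal MT_1r^2dr$. The time integral in Eq. (23) is thus equal to $\int dt\int H\psi\,r^2dr$, and

$$
K=\frac{2\pi}3\int dt\,d^3r\int_0^1\bigl(X_1+\xi\,\psi\,Y_1\bigr)\,d\xi .
\tag{25}
$$

The function $\psi$ obeys a maximum principle. Follow Eq. (24) backward in time from $t_f$. A maximum with $\psi>2/3$ cannot lie at $r=R$, since the boundary condition would give $\psi'<0$ there. It cannot lie in the interior either. There the left side of Eq. (24) would be non-negative, while the right side would be negative because $\mathcal M\le\frac23\mathcal L$. The same argument, with $\mathcal M\ge0$, excludes a negative minimum. Hence

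$$
0\le\psi\le\frac23
\tag{26}
$$

for every heat capacity, conductivity and cooling history.

For adiabatic conversion, $X=Y\propto\xi$, and Eq. (25) reduces to

$$
K=-\frac13\int\varepsilon\,\bigl[\,4+\beta-x(1-f)\,\bigr]\left(1+\frac23\psi\right)dE_s .
\tag{27}
$$

The contribution of every layer at every time is thus multiplied by a factor between $1$ and $13/9$. Whenever these contributions share a sign, $1\le K/K_0\le13/9$.

For a thin stationary adiabatic layer, we can also let the density and composition respond. By the argument leading to Eq. (4), any response changes the sterile intensity isotropically. Let $D_s$ and $D_a$ be the dipole moments $\oint\delta F\cos\vartheta\,dS$ of the resulting changes in the sterile and active fluxes. The sterile change is radiated inward as well. Its redeposition has no dipole moment, since $\int_0^1\xi(1-2\xi^2)\,d\xi=0$.

By Eqs. (19) and (20), the heating has dipole moment $\frac23\dot K_0$. A fixed supply from the core therefore requires $2D_s+D_a=\frac23\dot K_0$, and

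$$
\dot K=\dot K_0+\frac23(D_s+D_a)=\frac{11}9\,\dot K_0+\frac13D_a .
\tag{28}
$$

The factor is $11/9$ if the displaced heat leaves in sterile neutrinos ($D_a=0$). It is $13/9$ if the heat leaves in active neutrinos ($D_s=0$), so the upper limit found above is reached.

Non-adiabaticity does not act as the overall factor $P$ found for a single energy in Ref. [3]. For $\zeta\ll1$, the feedback term in Eq. (25) is of relative order $P$ and drops out, while Eq. (18) replaces $4+\beta$ by $3$:

$$
K=-\frac13\int\varepsilon\,\bigl[\,3-x(1-f)\,\bigr]\,dE_s .
\tag{29}
$$

Layers with $3<x(1-f)<4+\beta$ therefore push in opposite directions in the two limits.

One bound covers all $\zeta$. For $-1\le\beta\le2$, both brackets in Eq. (18) lie between $-x$ and $4+\beta$. Moreover $Y_0\le X_0$. Finally, $X_0/\xi\propto1-e^{-2\zeta}$ decreases with $\xi$, so that $\int\xi X_0\,d\xi\le\frac23\int X_0\,d\xi$. Inserting these facts and Eq. (26) into Eq. (25), we obtain

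$$
|K|\le\frac{13}{27}\int\varepsilon\,\max(4+\beta,\,x)\,dE_s .
\tag{30}
$$

As an illustration, take $E_s=10^{53}$ erg, a star of $1.4M_\odot$, and $\max(4+\beta,x)\le14/3$. The velocity is then at most $2.7\times10^4\,\bar\varepsilon$ km/s, where $\bar\varepsilon$ is now averaged over $dE_s$. A kick of 450 km/s requires $\bar\varepsilon\gtrsim0.017$. The nucleon polarization used in Ref. [8] gives $\varepsilon\approx4\times10^{-3}B/(10^{16}\ \text{G})$. This value therefore calls for $B\gtrsim4\times10^{16}$ G, unless a build-up of lepton number reduces $V$.

In summary, the thermal response of the star does not remove the KS kick. In the thin atmosphere at constant luminosity, for which a vanishing result was claimed, Eq. (7) leaves $5/9$ of the kick for a uniform field and reverses it for a dipole field. The asymmetry is limited by Eq. (13), and an opaque atmosphere attains that limit. For a sterile partner, Eq. (25) gives the kick for any cooling history and any degree of adiabaticity. Feedback enhances each adiabatic contribution by at most $13/9$, and the kick obeys Eq. (30).

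These results are of first order in the field, rest on the emission model stated above, and omit convection and rotation. The dipole response of the composition is included in Eqs. (7) and (28) but not in Eq. (25). Whether protoneutron stars possess the required fields is a separate question.
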